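\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A focal subgroup theorem without powers]{A focal subgroup theorem without powers\\ for arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an arbitrary group word and $P$ a Sylow $p$-subgroup of a finite group $G$.
For $p$-soluble $G$ we give a $p$-local formula for $P\cap w(G)$, which shows that this
subgroup is generated by quotients of two $w$-values. The number two is optimal at every
prime, even for commutator words. If only $G/w(G)$ is $p$-soluble, then $P\cap w(G)$ is
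generated by products of boundedly many values and their inverses. This covers all finite
groups, with an absolute bound, when $p$ is large in terms of $w$, and at every prime
when $w$ is an outer commutator word.
\end{abstract}

\maketitle

For a word $w=w(x_1,\ldots,x_k)$ and a group $G$, let $G_w$ be the set of $w$-values in
$G$ and put $w(G)=\langle G_w\rangle$. Suppose that $G$ has order $p^am$, with $p$ a prime
not dividing $m$, and that $P$ is a Sylow $p$-subgroup. Higman's Focal Subgroup Theorem
\cite{higman} implies that the commutators which belong to $P$ generate $P\cap G'$.
Statements of this kind turn information on the values of a word into information on the
Sylow subgroups of its verbal subgroup. Acciarri, Fern\'andez-Alcober and Shumyatsky
\cite{afs} raised the following problem.

\begin{question}
Does $P\cap w(G)=\langle P\cap G_w\rangle$ hold for every commutator word $w$?
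\end{question}

They proved that, for an outer commutator word, $P\cap w(G)$ is generated by $m$th
\emph{powers} of $w$-values. For derived words in soluble groups the powers are not needed
\cite{alves}, but in general the answer is negative already for the second derived word
\cite{three}.

Here we allow arbitrary words, and we replace the powers, whose exponent grows with $G$,
by products whose length does not. Write $G_w^{*c}$ for the set of products of $c$
elements of $G_w\cup G_w^{-1}$. It is a normal subset of $G$, and it contains all shorter
products because $1\in G_w$.

The first result is an exact formula. Following P. Hall \cite{hall}, for a normal subgroup
$Q$ of a group $H$ put
\[
[Q\,w^*H]=\langle\, w(g_1u_1,\ldots,g_ku_k)\,w(g_1,\ldots,g_k)^{-1}\mid g_i\in H,\ u_i\in Q\,\rangle .
\]
This is a normal subgroup of $H$ contained in $Q\cap w(H)$. For $w=[x_1,x_2]$ it is
$[Q,H]$. Thus the formula below corresponds to Alperin's form \cite{alperin} of Higman's
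theorem, $P\cap G'=\langle [Q,N_G(Q)]\mid Q\le P\rangle$.

\begin{thmA}
Let $w$ be any word, $G$ a finite $p$-soluble group and $P$ a Sylow $p$-subgroup of $G$.
Let $1=L_0\le L_1\le\cdots\le L_n=G$ be normal subgroups of $G$ such that each
$L_i/L_{i-1}$ is a $p$-group or a $p'$-group, and put $P_i=P\cap L_i$. Then
\[
P\cap w(G)=\prod_{i=1}^n\,[P_i\,w^*N_G(P_i)].
\]
In particular, $P\cap w(G)$ is generated by elements $xy^{-1}$ with $x,y\in G_w$.
\end{thmA}

Two values are necessary. In fact a single commutator word, such as $[[x,y],[x,y,x]]$,
answers the Question negatively in soluble groups at all primes.

\begin{thmB}
Let $F$ be the free group of rank two, $p$ a prime, and $1\ne w\in F''(F')^p$. Then there
is a finite metanilpotent group $G$ such that $p$ divides $|w(G)|$, but no non-trivial
$w$-value in $G$ is a $p$-element.
\end{thmB}

We next remove the solubility assumption on $w(G)$. As in \cite{segal}, an element $w$ of
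a free group $F$ is a \emph{J-word} if $w\notin F''(F')^q$ for every prime $q$. All
non-commutator words and all Engel words are J-words.

\begin{thmC}
For every word $w$ there is an integer $c$ with the following property. Let $G$ be a
finite group of order $p^am$, where the prime $p$ does not divide $m$, and let $P$ be a
Sylow $p$-subgroup of $G$. If
\begin{enumerate}
\item[(i)] $G/w(G)$ is $p$-soluble, or
\item[(ii)] $w$ is a J-word,
\end{enumerate}
then $P\cap w(G)=\langle P\cap G_w^{*c}\rangle$. Without either assumption, $P\cap w(G)$
is generated by $m$th powers of elements of $G_w^{*c}$.
\end{thmC}

Condition (i) holds for all $G$ unless $w$ is a law in a non-abelian finite simple group
of order divisible by $p$. The constant $c$ has to depend on $w$
(Remark \ref{dependence}), but in two important situations it does not.

\begin{corD}
There is an absolute constant $c_0$ such that $P\cap w(G)=\langle P\cap G_w^{*c_0}\rangle$
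for every finite group $G$ and every Sylow $p$-subgroup $P$ of $G$, in each of the
following cases:
\begin{enumerate}
\item[(i)] $w$ is any word and $p$ exceeds a number depending only on $w$;
\item[(ii)] $w$ is an outer commutator word and $p$ is any prime.
\end{enumerate}
\end{corD}

These results fall short of a complete solution in one respect. We do not know whether the
powers can be avoided when both conditions of Theorem C fail. For a given word, this
leaves at most finitely many primes open.

Theorems A and B do not use the classification of finite simple groups. Theorem C does,
through the work of Nikolov and Segal \cite{ns} and of Larsen, Shalev and Tiep \cite{lst}.
Its part (ii) also needs the solution of the restricted Burnside problem.

\section{Preliminaries}

A normal subgroup $Q$ of $H$ is called \emph{marginal} if $[Q\,w^*H]=1$. In that case $Q$
centralizes $w(H)$, since
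\[
w(g_1,\ldots,g_k)^u=w(g_1[g_1,u],\ldots,g_k[g_k,u])
\]
for $u\in Q$ and $g_i\in H$.

Powers appear in \cite{afs} because a $w$-value which is a $p$-element of a quotient need
not lift to a $w$-value which is a $p$-element. The first lemma describes a situation in
which a quotient of two values does lift.

\begin{lem}
\label{lift}
Let $K\le L$ be normal subgroups of a finite group $G$. If $L/K$ is a $p$-group which is
not marginal in $G/K$, then $L\setminus K$ contains a $p$-element belonging to $G_w^{*2}$.
\end{lem}

\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $L$. Then $L=QK$, and $G=N_G(Q)K$ by the Frattini
argument. So $[Q\,w^*N_G(Q)]$ maps onto $[(L/K)\,w^*(G/K)]\ne1$, and one of its defining
generators is outside $K$. This generator lies in $Q\cap G_w^{*2}$.
\end{proof}

The following is Lemma 1.2 of \cite{afs}.

\begin{lem}
\label{afs lemma}
Let $N\le W$ be normal subgroups of a finite group $G$, with bars denoting images in
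$G/N$. Let $P$ be a Sylow $p$-subgroup of $G$ and $Y$ a normal set of $p$-elements. If
$\overline P\cap\overline W=\langle\overline P\cap\overline Y\rangle$, then
$P\cap W=\langle P\cap Y,\,P\cap N\rangle$.
\end{lem}

From it we derive a criterion for generating a Sylow subgroup. The argument is modelled
on the proof of \cite[Theorem 2.3]{afs}, with the transfer in place of Gasch\"utz's
theorem on complements.

\begin{lem}
\label{criterion}
Let $W$ be a normal subgroup of a finite group $G$, and let $Y\subseteq W$ be a normal
subset of $G$ consisting of $p$-elements. Assume the following, where $L/K$ ranges over
the chief factors of $G$ with $L\le W$.
\begin{enumerate}
\item[(a)] If $L/K$ is non-abelian, then every $p$-element of every simple direct factor
of $L/K$ is the image of an element of $Y$.
\item[(b)] If $L/K$ is a $p$-group not centralized by $W$, then $Y$ meets $L\setminus K$.
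\item[(c)] $W=\langle Y\rangle W'W^p$.
\end{enumerate}
Then $P\cap W=\langle P\cap Y\rangle$ for every Sylow $p$-subgroup $P$ of $G$.
\end{lem}

\begin{proof}
Take a counterexample with $|G|$ minimal, and put $R=P\cap W$ and
$D=\langle P\cap Y\rangle<R$. Let $N$ be any minimal normal subgroup of $G$ contained in
$W$. The hypotheses pass to $G/N$, so $R=D(P\cap N)$ by Lemma \ref{afs lemma}. Hence
$P\cap N\not\le D$.

If $N$ is non-abelian, then $P\cap N$ is the product of its intersections with the simple
factors of $N$, and (a) gives $P\cap N\le D$. Therefore $N$ is abelian, and it is a
$p$-group because $P\cap N\ne1$. The subgroup $\langle N\cap Y\rangle$ is normal in $G$ and
contained in $D$, so it is trivial. By (b), $N\le Z(W)$.

Since $R=DN\ne D$, some $z\in N$ lies outside $\Phi(R)$. As $z$ is central in $W$, the
transfer $W\to R/\Phi(R)$ sends it to $z^{|W:R|}\Phi(R)\ne1$. Thus $N\not\le W'W^p$.

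This holds for every choice of $N$, and so $W'W^p=1$. Then $Y\subseteq W\le P$, and (c)
yields $D=W=R$, a contradiction.
\end{proof}

We finish this section by listing the deep results that enter the proof of Theorem C.
The first is the two-generator case of \cite[Theorem 1.2]{ns}.

\begin{thm}
\label{NS}
There is an absolute constant $f$ such that, in every finite group
$H=\langle a_1,a_2\rangle$, each element of $H'$ is a product of $f$ commutators $[h,a]$
with $h\in H$ and $a\in\{a_1^{\pm1},a_2^{\pm1}\}$.
\end{thm}

\begin{thm}[\cite{lst}]
\label{LST}
For every non-trivial word $w$ there is a positive integer $n(w)$ such that every element
of a non-abelian finite simple group of order greater than $n(w)$ is a product of two
$w$-values.
\end{thm}

Parts (i), (ii) and (iii) of the next statement are due to Burns and Medvedev \cite{bm},
Jaikin-Zapirain \cite{jaikin} and Roman'kov \cite{romankov}, respectively. See also
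Chapters 2 and 4 of \cite{segal}.

\begin{thm}
\label{J}
Let $w$ be a J-word.
\begin{enumerate}
\item[(i)] There are positive integers $s$ and $e$ such that $\gamma_{s+1}(X^e)=1$ for
every finite group $X$ with $w(X)=1$.
\item[(ii)] For every $d$ there is $c$ such that $w(X)=X_w^{*c}$ for every finite
nilpotent $d$-generator group $X$.
\item[(iii)] If $X$ is a finitely generated virtually nilpotent group, then
$w(X)=X_w^{*c}$ for some $c$. (This part holds for every word.)
\end{enumerate}
\end{thm}

\section{The proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Put $D_i=[P_i\,w^*N_G(P_i)]$. Since $P\le N_G(P_i)$, each $D_i$ is normal in $P$, and so
$D=D_1\cdots D_n$ is a subgroup of $P\cap w(G)$. We prove the reverse inclusion by
induction on $n$, the case $n=0$ being trivial.

\vspace{3pt}
\noindent
(i) $L_1$ is a $p'$-group.
\vspace{3pt}

In $\overline G=G/L_1$ we have $N_{\overline G}(\overline{P_i})=\overline{N_G(P_i)}$ by
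the Frattini argument. Hence
$\overline{D_i}=[\overline{P_i}\,w^*N_{\overline G}(\overline{P_i})]$, and the induction
hypothesis gives $\overline D=\overline P\cap w(\overline G)\ge\overline{P\cap w(G)}$.
The quotient map is injective on $P$, so $D=P\cap w(G)$.

\vspace{3pt}
\noindent
(ii) $L_1$ is a $p$-group.
\vspace{3pt}

Now $P_1=L_1$ and $D_1=[L_1\,w^*G]$. If $n=1$, then $D_1=[G\,w^*G]=w(G)$. If $n\ge2$ and
$L_2/L_1$ is a $p$-group, we delete $L_1$ from the series and use induction. So assume
that $L_2/L_1$ is a $p'$-group.

By the Schur--Zassenhaus theorem, $L_1$ has a complement $T$ in $L_2$, and all complements
are conjugate. Thus $G=HL_1$, where $H=N_G(T)$. Every $w$-value of $G$ is congruent modulo
$D_1$ to a $w$-value of $H$, whence $w(G)=D_1w(H)$. Let $R$ be a Sylow $p$-subgroup of $H$.
After conjugating $T$ and $R$, we may assume that $P=L_1R$. As $D_1$ is a normal
$p$-subgroup of $G$, the product $D_1(R\cap w(H))$ is a Sylow $p$-subgroup of $w(G)$. It is
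contained in $P$, and therefore
\begin{equation}
\label{to H}
P\cap w(G)=D_1\,(R\cap w(H)).
\end{equation}

The series
\[
1\le T\le H\cap L_2\le\cdots\le H\cap L_n=H
\]
consists of normal subgroups of $H$ and has length $n$. Its factors are $p$-groups or
$p'$-groups, and the first is a $p'$-group. So case (i) applies to it. Writing
$R_i=R\cap L_i$, we obtain
\[
R\cap w(H)=\prod_{i=2}^n\,[R_i\,w^*N_H(R_i)].
\]
Dedekind's law gives $P_i=L_1R_i$, so that $N_H(R_i)\le N_G(P_i)$ and
$[R_i\,w^*N_H(R_i)]\le D_i$. The theorem now follows from (\ref{to H}).
\end{proof}

For Theorem B we enlarge a group of operators until the relevant values of $w$ all
acquire a non-trivial $p'$-part.

\begin{proof}[Proof of Theorem B]
Fix a prime $q\ne p$. Free groups are residually finite $q$-groups, so there is a finite
$q$-group $H$ with $w(H)\ne1$. Let $E$ be a free pro-$q$ group of finite rank with a
continuous epimorphism $\pi\colon E\to H$, and consider the compact set
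\[
C=\{(a,b)\in E\times E\mid [\pi(a),\pi(b)]\ne1\}.
\]
Closed subgroups of $E$ are free pro-$q$ groups. So if $(a,b)\in C$, then $a$ and $b$ form
a basis of the closed subgroup that they generate. Since $F$ embeds in its pro-$q$
completion, it follows that $w(a,b)\ne1$.

The compact set $\{w(a,b)\mid(a,b)\in C\}$ is therefore disjoint from some open normal
subgroup $U\le\ker\pi$ of $E$. Put $T=E/U$. This finite $q$-group maps onto $H$, and
whenever $a,b\in T$ satisfy $w(a,b)=1$, their images in $H$ commute.

Let $V$ be the regular $\mathbb F_pH$-module and let $G=V\rtimes T$, with $T$ acting
through $H$. Then $G$ is metanilpotent. Since $w(H)$ acts non-trivially on $V$, we have
$1\ne[V,w(T)]\le w(G)$, and so $p$ divides $|w(G)|$.

Suppose that $x=w(g_1,g_2)$ is a $p$-element of $G$. Then $x\in V$, so the images of $g_1$
and $g_2$ in $H$ commute, by the choice of $T$. Their images in $V\rtimes H$ therefore
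generate a subgroup whose derived subgroup lies in $V$. As $w\in F''(F')^p$, the image of
$x$ in $V\rtimes H$ is trivial. The map $G\to V\rtimes H$ is injective on $V$, and hence
$x=1$.
\end{proof}

\section{The proof of Theorem C}

We may assume throughout that $w$ is non-trivial. The plan is to verify the conditions of
Lemma \ref{criterion}, and we begin with the non-abelian chief factors. The point of the
next lemma is that its bound does not depend on $K$.

\begin{lem}
\label{simple}
Let $L/K$ be a non-abelian chief factor of a finite group $G$ with $L\le w(G)$, and let
$S$ be one of its simple direct factors. Put $b=2$ if $S=S_w^{*2}$, and $b=4n(w)$
otherwise. Then every $p$-element of $S$ is the image of a $p$-element belonging to
$G_w^{*2bf}$.
\end{lem}

\begin{proof}
Write $\overline G=G/K$. We first show that $S\subseteq\overline G_w^{*b}$. This is clear
if $S=S_w^{*2}$. Otherwise $|S|\le n(w)$, by Theorem \ref{LST}. Since $S$ is a non-abelian
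subgroup of $w(\overline G)$, it is not centralized by some $x\in\overline G_w$.

If $x$ normalizes $S$, choose $s\in S$ such that $y=[s,x]\ne1$. If not, then $S^x$
centralizes $S$, and for non-commuting $s,t\in S$ we put
\[
y=[[s,x],t]=[s^{-1}s^x,t]=[s^{-1},t]\ne1.
\]
In both cases $y$ is a non-trivial element of $S\cap\overline G_w^{*4}$. Its conjugates
under $S$ generate $S$, so every element of $S$ is a product of at most $|S|$ of them.
Thus $S\subseteq\overline G_w^{*b}$.

Finite simple groups can be generated by two elements \cite{ag}. Hence there are
$a_1,a_2\in G_w^{*b}$ such that $H=\langle a_1,a_2\rangle$ maps onto $S$. If $a\in G_w^{*b}$
and $h\in G$, then $[h,a]=(a^{-1})^ha\in G_w^{*2b}$. So Theorem \ref{NS} gives
$H'\subseteq G_w^{*2bf}$. Finally, $H'$ maps onto $S'=S$, and so every $p$-element of $S$ is
the image of a $p$-element of $H'$.
\end{proof}

One more lemma is needed for J-words. Recall that $k$ is the number of variables of $w$.

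\begin{lem}
\label{frattini}
For every J-word $w$ there is an integer $j(w)$ such that $w(H)=H_w^{*j(w)}$ whenever $H$
is a finite $k$-generator group with $w(H)\le\Phi(H)$.
\end{lem}

\begin{proof}
All bounds in this proof depend only on $w$. Take $s$ and $e$ from Theorem \ref{J}(i), and
put $U=H^ew(H)$. Then $U/w(H)$ is nilpotent. Since $U$ is normal in $H$ and
$w(H)\le\Phi(H)$, the group $U$ is nilpotent too.

By the solution of the restricted Burnside problem \cite{zelmanov}, the index $|H:U|$ is
bounded, and hence so is the number of generators of $U$. Theorem \ref{J}(ii) gives
$w(U)=U_w^{*j_1}$ with $j_1$ bounded. A second application of \cite{zelmanov} gives a bound
$t$ for $|H:U^e|$. Moreover $\gamma_{s+1}(U^e)\le w(U)$, by Theorem \ref{J}(i) applied to
$U/w(U)$.

Let $F$ be the free group of rank $k$, and let $F_0$ be the intersection of its subgroups
of index at most $t$. Then $H/w(U)$ is an image of the virtually nilpotent group
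$X=F/\gamma_{s+1}(F_0)$, which depends only on $w$. By Theorem \ref{J}(iii), we have
$w(X)=X_w^{*j_2}$ for some $j_2$. We can take $j(w)=j_1+j_2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $c\ge 8fn(w)$, and also $c\ge j(w)$ if $w$ is a J-word. Put $W=w(G)$, and let $Y$ be
the set of $p$-elements in $G_w^{*c}$. Condition (a) of Lemma \ref{criterion} holds by
Lemma \ref{simple}. Condition (b) holds by Lemma \ref{lift}, because a chief factor $L/K$
which is not centralized by $W$ is not marginal in $G/K$.

Assume (i) or (ii), and suppose that condition (c) fails. Then $K=\langle Y\rangle W'W^p$
is a normal subgroup of $G$, and $W/K$ is a non-trivial $p$-group. Let $H\le G$ be minimal
subject to $w(H)\not\le K$. Then $H$ can be generated by $k$ elements. Put $K_0=H\cap K$ and
$M=w(H)K_0$, so that $M/K_0$ is a non-trivial $p$-group. Consequently
\begin{equation}
\label{not in K}
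\text{no Sylow $p$-subgroup of $w(H)$ is generated by elements of $Y$.}
\end{equation}

Every $p$-element of $H_w^{*2}$ lies in $Y\cap H\subseteq K_0$. So Lemma \ref{lift}, applied
to $H$, shows that $M/K_0$ is marginal in $H/K_0$. If now $H=UM$ for a subgroup $U$, then
$w(H)\le w(U)K_0$, and the minimality of $H$ forces $U=H$. Thus $M\le\Phi(H)$.

Suppose that (i) holds. Then $H/(H\cap W)$ is $p$-soluble, $(H\cap W)/K_0$ is a $p$-group,
and $K_0\le\Phi(H)$ is nilpotent. Hence $H$ is $p$-soluble, and Theorem A contradicts
(\ref{not in K}).

Suppose that (ii) holds. Then $w(H)\subseteq G_w^{*c}$ by Lemma \ref{frattini}, which again
contradicts (\ref{not in K}).

So (c) holds in both cases, and $P\cap W=\langle P\cap Y\rangle=\langle P\cap G_w^{*c}\rangle$
by Lemma \ref{criterion}.

For the last assertion, consider instead the normal set of $p$-elements
$Y_1=\{x^m\mid x\in G_w^{*c}\}$. It contains the $m$th power of every element of $Y$, and
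raising to the $m$th power permutes the $p$-elements of any finite group. So $Y_1$ inherits
(a) and (b) from $Y$. It also satisfies (c), since the $p$-group $W/W'W^p$ is generated by
the images of the $m$th powers of the $w$-values. Lemma \ref{criterion} completes the
proof.
\end{proof}

\begin{proof}[Proof of Corollary D]
Take $c_0=4f$. Under condition (i) of Theorem C, the proof above needs only that $c\ge2$
and that condition (a) of Lemma \ref{criterion} holds. By Lemma \ref{simple}, it is
therefore enough to know that $G/w(G)$ is $p$-soluble and that $S=S_w^{*2}$ for every
non-abelian finite simple group $S$ of order divisible by $p$.

The second property implies the first, since $w$ is a law in every composition factor of
$G/w(G)$. If $p>n(w)$, the second property holds by Theorem \ref{LST}. If $w$ is an outer
commutator word, it holds because every element of a non-abelian finite simple group is a
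commutator \cite{lost}, and hence, by induction on the number of variables, a $w$-value.
\end{proof}

\begin{rmk}
\label{dependence}
The constant in Theorem C cannot be chosen independently of $w$. By a theorem of Lubotzky
\cite{lubotzky}, a subset of a non-abelian finite simple group which contains $1$ and is
invariant under automorphisms is the set of values of some word. So for each prime $p\ge7$
there is a word $w$ whose non-trivial values in $G=A_p$ are the $3$-cycles. Here $w(G)=G$,
so condition (i) holds. But a non-trivial $p$-element of $G$ moves all $p$ points, and so
it is not a product of fewer than $p/3$ values of $w$.
\end{rmk}

\end{document}
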